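# Weak noise and the Markov length of quantum Gibbs states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Gopalakrishnan conjectured that every positive-temperature Gibbs state of a local Hamiltonian keeps a finite Markov length under sufficiently weak local noise. We prove this for all commuting Hamiltonians, at all temperatures, and for arbitrary finite-depth circuits of weak channels. We then show that the general conjecture is false, already for finite-range Hamiltonians on $\mathbb Z^3$ and independent bit flips of any fixed positive strength. The positive result is a quantum version of the hybrid argument of Collet, Galves and Leonardi for noisy chains. The counterexample exploits the failure of the non-nullness property on which that argument rests.

## 1. Introduction

### The problem

Let $\Lambda$ be a finite connected graph of maximum degree $\Delta$, with a Hilbert space of dimension at most $q$ at each site. Call a set of sites *local* if its diameter is at most 1. Finite-range lattice models are covered by joining any two sites within range.

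A local Hamiltonian is a sum $H=\sum_X h_X$ over local sets, with $\|h_X\|\le1$. Its Gibbs state is $\rho=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$. A *noise circuit* $\mathcal N$ of depth $T$ and strength $\epsilon$ has $T$ layers. Each layer consists of channels (gates) $\mathcal N_\alpha$ on disjoint local sets, with $\|\mathcal N_\alpha-\mathrm{id}\|_\diamond\le\epsilon$.

For a partition $\Lambda=A\sqcup B\sqcup C$, the conditional mutual information is $I(A:C|B)=S(A|B)-S(A|BC)$, with natural logarithms. A family of states has *finite Markov length* if
$$I(A:C|B)\le \mathrm{poly}(|\Lambda|)\,e^{-\operatorname{dist}(A,C)/\xi}$$
for a fixed $\xi<\infty$. Sang and Hsieh [2] proposed this as the analogue of a spectral gap for mixed-state phases.

Zhang and Gopalakrishnan [3] conjectured that the Markov length stays finite "for any Gibbs state of a local Hamiltonian at any nonzero temperature, subject to weak local noise". They require the bound only when $A$ is one site and $B$ is an annulus around it.

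### Best previous results

- The conjecture is proved in [3] for classical and commuting *Pauli* Hamiltonians. The gates must have the form $(1-\epsilon)\mathrm{id}+\epsilon\mathcal E$ and be "stabilizer-mixing", so that they create no coherence between stabilizer eigenspaces. High-temperature commuting models under restricted channels are treated in [4].
- Newsom and Levin [5] and Negari, Zou and Hsieh [6] showed that arbitrarily weak noise can make the Markov length infinite. Their initial states have rank-deficient local marginals, so they are not positive-temperature Gibbs states. The paper [5] explicitly leaves stability open for finite-temperature Gibbs states, and even for the maximally mixed state.
- Without noise, the bound holds for single-site $A$ at all temperatures (Chen and Rouzé [7], Yang [8]). It holds for arbitrary regions at high temperature (Kim, Yang and Lee [9]).

### New results

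**Theorem 1.** *For all $\Delta,q,\beta,T$ there are $\epsilon_0>0$ and $c_0<\infty$ with the following property. Suppose the terms of $H$ commute and $\mathcal N$ has depth $T$ and strength $0<\epsilon\le\epsilon_0$. Then for every partition of $\Lambda$,*
$$I(A:C|B)_{\mathcal N(\rho)}\le c_0\,|A|^{3/2}\,\epsilon^{\lfloor \operatorname{dist}(A,C)/d_0\rfloor},\qquad d_0=32(2T+1).$$

This removes the Pauli assumption of [3] and all its structural assumptions on the gates. The case $H=0$ answers the question of [5] about the maximally mixed state. We also show that the noise can be reversed locally, gate by gate (Proposition 4).

**Theorem 2.** *There are absolute constants $\beta_0,c$ and, for infinitely many integers $r$, Hamiltonians $H_r$ on $O(r\log^4r)$ sites of $\mathbb Z^3$ with the following properties. The local dimensions are at most 5. The terms have norm at most 1 and $\ell^\infty$-diameter at most 2. There is a partition with $A=\{(0,0,0)\}$ and $C\subset\mathbb Z^2\times\{r\}$ such that the Gibbs state $\rho$ satisfies $I(A:C|B)_\rho=0$.*

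*Fix $\beta\ge\beta_0$ and any $\epsilon\in(0,\frac12]$. Let $\sigma$ be obtained from $\rho$ by flipping the qubits at $(0,0,1),\dots,(0,0,r)$ independently with probability $\epsilon$. Then, for all sufficiently large $r$ in the sequence,*
$$I(A:C|B)_\sigma\ge\exp(-c\log^3 r).$$

Moving sites from $B$ to $C$ can only increase $I(A:C|B)$. So the lower bound also holds when $B$ is the annulus of radius $r-1$ around $A$. Hence **the conjecture of [3] is false**, even with stretched-exponential decay in place of exponential decay.

As the setting of [3] allows, $H_r$ is not translation invariant, some of its couplings are very small, and the noise acts on only some sites. We do not decide the noncommuting case in dimensions one and two, at high temperature, or under translation invariance.

### The key idea

Collet, Galves and Leonardi [1] compare a stochastic chain with its randomly flipped version through hybrids, replacing noisy symbols by clean ones one at a time. They assume *non-nullness*: conditional probabilities are bounded below. Each replacement then changes something only with probability $O(\epsilon)$, uniformly over the hybrids.

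Quantum states cannot be conditioned in this way, but the idea survives as the identity (2) below. To remove one noise gate from a hybrid state, one does nothing with probability $1-O(\epsilon)$. Otherwise one first removes boundedly many nearby gates. This is a subcritical recursion, similar to those used in perfect sampling [10].

For Theorem 2 we build Gibbs states in which non-nullness fails on typical thermal configurations. We use Bouch's idea of lattice trees with factorially many growth orders [11], made robust against thermal defects. The failure lets us create, at positive temperature, an analogue of the dark mode in [5, 6]. For related failures of weak Gibbsianity, see [12, 13].

### Standard facts

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for Schatten norms.

**(F1)** For every state $\sigma_{ABC}$ there is a channel $\mathcal R:B\to BC$ with $\|\sigma-\mathcal R(\sigma_{AB})\|_1\le2\sqrt{I(A:C|B)}$ (Fawzi and Renner [14]).

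**(F2)** If some channel $\mathcal R:B\to BC$ has $\frac12\|\sigma-\mathcal R(\sigma_{AB})\|_1\le\delta$, then $I(A:C|B)\le2(1+\log\dim A)\sqrt\delta$. This follows from data processing and the Alicki–Fannes–Winter inequality [15].

**(F3)** Let $G$ be Hermitian and $u>0$. The term of order $n$ in $V$ in the Dyson series of $e^{-u(G+V)}$ has $p$-norm at most $(u\|V\|)^n\|e^{-uG}\|_p/n!$. This follows from Hölder's inequality.

## 2. Commuting Hamiltonians

In this section the terms of $H$ commute. Let $Y^{+s}$ be the set of sites within distance $s$ of $Y$. Let $H_Y$ be the sum of the terms that meet $Y$, so $\|H_Y\|\le2^\Delta|Y|$. The following lemma is our form of non-nullness.

**Lemma 3.** *Let $\Psi$ be a linear map on the operators of $Y$ that preserves trace and Hermiticity, with*
$$\|\Psi-\mathrm{id}\|_\diamond\le q^{-|Y^{+1}|}e^{-2\beta\|H_Y\|}.$$
*Then $\Psi(\rho)=\mathcal P(\rho)$ for a channel $\mathcal P$ on $Y^{+1}$ that begins by discarding $Y$.*

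*Proof.* Write $\rho=\omega E$, where $\omega=e^{-\beta H_Y}$ acts on $Y^{+1}$, and $E$ acts outside $Y$ and commutes with $\omega$. Put $\omega'=\Psi(\omega)$. Computing the trace norm on $Y^{+1}$,
$$\|\omega'-\omega\|\le\|\omega'-\omega\|_1\le e^{-\beta\|H_Y\|}.$$
Thus $\omega'\ge0$. Also $w:=\operatorname{tr}_Y\omega=\operatorname{tr}_Y\omega'$ is positive definite. Hence the Petz-type map
$$\mathcal P(O)=\omega'^{1/2}\big(1_Y\otimes w^{-1/2}(\operatorname{tr}_YO)\,w^{-1/2}\big)\omega'^{1/2}$$
is a channel.

Write $\omega=\sum|i\rangle\langle j|_Y\otimes\omega_{ij}$. Then $E$ commutes with every $\omega_{ij}$, hence with $\omega'$ and $w$. Since $\operatorname{tr}_Y\rho=wE$, we get $\mathcal P(\rho)=\omega'E=\Psi(\rho)$. ∎

For a set $\mathsf S$ of gates, let $\mathcal N_{\mathsf S}$ be the circuit with all other gates replaced by the identity. The *hybrid states* are $\sigma_{\mathsf S}=\mathcal N_{\mathsf S}(\rho)$.

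One gate of $\mathsf S$ *precedes* another if a chain of overlapping gates of $\mathsf S$, in increasing layers, leads from the first to the second. The *cone* of a region $Y$ in $\mathsf S$ is the set $\mathsf U$ of gates of $\mathsf S$ that meet $Y$ or are preceded by one that does. These gates lie in $Y^{+T}$, and
$$\mathcal N_{\mathsf S}=\mathcal N_{\mathsf U}\,\mathcal N_{\mathsf S\setminus\mathsf U},\qquad \mathcal N_{\mathsf S\setminus\mathsf U}\text{ acts outside }Y.\tag{1}$$

**Proposition 4.** *Put $\ell_0=2T+1$. There is $\theta=\theta(\Delta,q,\beta,T)$ such that the following holds when $\theta\epsilon\le1$. For every $\mathsf S$, every $\alpha\in\mathsf S$ and every $n\ge0$, there is a channel $\mathcal D$ on $(\operatorname{supp}\alpha)^{+n\ell_0}$ with*
$$\|\mathcal D(\sigma_{\mathsf S})-\sigma_{\mathsf S\setminus\{\alpha\}}\|_1\le2(\theta\epsilon)^n.$$

*Proof.* Let $\kappa\ge1$ bound the number of gates in any region $(\operatorname{supp}\alpha)^{+\ell_0}$. Let $\eta\in(0,1]$ be a lower bound for the threshold of Lemma 3 over the regions $(\operatorname{supp}\alpha)^{+T}$. Both can be chosen to depend only on $\Delta,q,\beta,T$. Put
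$$\theta=\kappa2^\kappa/\eta,\qquad p=2^\kappa\epsilon/\eta\le1.$$
Since $\epsilon\le\frac12$, each gate has a linear inverse of diamond norm at most 2. This inverse preserves trace and Hermiticity.

Let $\mathsf P$ be the set of gates of $\mathsf S$ that precede $\alpha$. The circuit can be ordered so that $\mathsf P$ comes first and $\alpha$ next. Therefore
$$\mathcal N_{\mathsf S\setminus\{\alpha\}}=\mathcal N_{\mathsf S}\Phi,\qquad \Phi=\mathcal N_{\mathsf P}^{-1}\mathcal N_\alpha^{-1}\mathcal N_{\mathsf P}.$$
The map $\Phi$ acts on $Y=(\operatorname{supp}\alpha)^{+T}$, and $\|\Phi-\mathrm{id}\|_\diamond\le2^\kappa\epsilon$. Thus $\Phi=(1-p)\mathrm{id}+p\Psi$, where $\Psi$ satisfies the hypotheses of Lemma 3.

Let $\mathcal P$ be the channel given by that lemma, and let $\mathsf U$ be the cone of $Y^{+1}$ in $\mathsf S$. By (1),
$$\sigma_{\mathsf S\setminus\{\alpha\}}=(1-p)\,\sigma_{\mathsf S}+p\,\mathcal N_{\mathsf U}\mathcal P(\sigma_{\mathsf S\setminus\mathsf U}).\tag{2}$$

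Now induct on $n$, simultaneously for all $\mathsf S$ and $\alpha$. For $n=0$ take the identity. Assume the claim for $n$. The set $\mathsf U$ has at most $\kappa$ gates, all in $(\operatorname{supp}\alpha)^{+\ell_0}$. Removing them one at a time gives a channel $\mathcal D_{\mathsf U}$ with
$$\|\mathcal D_{\mathsf U}(\sigma_{\mathsf S})-\sigma_{\mathsf S\setminus\mathsf U}\|_1\le2\kappa(\theta\epsilon)^n.$$
The channel $(1-p)\mathrm{id}+p\,\mathcal N_{\mathsf U}\mathcal P\mathcal D_{\mathsf U}$ acts within distance $(n+1)\ell_0$ of $\operatorname{supp}\alpha$. By (2), its error is at most $2p\kappa(\theta\epsilon)^n=2(\theta\epsilon)^{n+1}$. ∎

*Proof of Theorem 1.* We clean a shell inside $B$ and use the Markov property of $\rho$ there; compare [16]. Let $d=\operatorname{dist}(A,C)$. If $d<d_0$, use $I(A:C|B)\le2|A|\log q$. Otherwise put $s=\lfloor d/2\rfloor$ and
$$\Sigma=\{v:\operatorname{dist}(v,A)=s\},\qquad Y=\{v:\operatorname{dist}(v,A)>s\}\supseteq C.$$

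Let $\mathsf U$ be the cone of $\Sigma$ in the full circuit, so $|\mathsf U|\le T|A|(\Delta+1)^{s+T}$. The remaining gates form a circuit $\mathcal N_{\rm out}$ on $Y$ and a circuit $\mathcal N_{\rm in}$ outside $Y\cup\Sigma$.

Lemma 3 with $\Psi=\mathrm{id}$ gives a channel $\mathcal P$ on $Y\cup\Sigma$ that discards $Y$ and fixes $\rho$. It commutes with $\mathcal N_{\rm in}$, and $\mathcal P\mathcal N_{\rm out}=\mathcal P$. Hence
$$\mathcal N_{\mathsf U}\mathcal N_{\rm out}\mathcal P\big(\mathcal N_{\rm out}\mathcal N_{\rm in}(\rho)\big)=\mathcal N(\rho).$$

Take $n$ maximal with $T+n\ell_0<s$. Then $n\ge d/(4\ell_0)$. By Proposition 4, some channel $\mathcal D_{\mathsf U}$ acting inside $B$ maps $\mathcal N(\rho)$ to $\mathcal N_{\rm out}\mathcal N_{\rm in}(\rho)$ with error at most $2|\mathsf U|(\theta\epsilon)^n$.

So $\mathcal N_{\mathsf U}\mathcal N_{\rm out}\mathcal P\mathcal D_{\mathsf U}$ fixes $\mathcal N(\rho)$ up to the same error. This channel does not act on $A$, and it discards $C$ without reading it. By (F2), for a suitable $c_0$,
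$$I(A:C|B)\le c_0|A|^{3/2}(\Delta+1)^{d/4}(\theta\epsilon)^{d/(8\ell_0)}.$$
Choose $\epsilon_0$ so that $\theta\le\epsilon_0^{-1/2}$ and $\Delta+1\le\epsilon_0^{-1/(8\ell_0)}$. The right side is then at most $c_0|A|^{3/2}\epsilon^{d/(32\ell_0)}$. ∎

## 3. A growth model at low temperature

We now begin the counterexample. Let $L$ be large, $m=4^L$ and $t=m/2$.

A *box* consists of the square $\Box=\{0,\dots,2^L-1\}^2$ and a root $o=(0,-1)$, with nearest-neighbour adjacency. The root's only neighbour is the corner $(0,0)$. The root is a qubit, either empty or occupied. Each $v\in\Box$ has five basis states: empty ($\varnothing$), or an arrow in one of the four lattice directions. A product basis state is called a *configuration*.

Let $n_v$ project onto "$v$ is not empty", and put $\hat n=\sum_{v\in\Box\cup\{o\}}n_v$. Let $F_v$ project onto "no arrow points at $v$". For $v\in\Box$ put
$$V_v=F_v\sum_{u\sim v}n_u\big(|{\to}u\rangle\langle\varnothing|+|\varnothing\rangle\langle{\to}u|\big)_v ,$$
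where $u$ runs over the neighbours of $v$ in $\Box\cup\{o\}$. Define
$$K=\hat n+\lambda\sum_{v\in\Box}V_v,\qquad J=F_oX_o ,$$
where $X_o$ flips the root and $0<\lambda\le\frac18$.

We have $\|V_v\|\le4$ and $\sum_vV_v\ge-4\hat n$, so $0\le K\le2m$. The empty configuration has energy 0. Let $\Pr$ be the distribution on configurations given by the diagonal of the Gibbs state of $K$. Put $b=\beta/2$.

**Lemma 5.** *For every $\delta>0$ there are $\lambda$ and $\beta_1$, independent of $L$, such that for $\beta\ge\beta_1$ and every set $U$ of sites,*
$$\Pr(\text{no site of }U\text{ is empty})\le\delta^{|U|}.$$

*Proof.* Choose $s\ge1$ with $8e^{-2s}\le\delta$. Put $\lambda=(400se^s)^{-1}$ and $\beta_1=2s$.

The projector $\prod_{v\in U}n_v$ is a sum of at most $4^{|U|}$ operators $E^\dagger E$. Here $E=|\varnothing\cdots\varnothing\rangle\langle\alpha|$, and $\alpha$ is a configuration on $U$ with no empty site. Note that $e^{s\hat n}Ee^{-s\hat n}=e^{-s|U|}E$.

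Expand $E(s)=e^{sK}Ee^{-sK}$ in powers of $\lambda$. The $j$-th term is $e^{-s|U|}\lambda^j$ times an integral over a simplex of volume $s^j/j!$. The integrand is a sum of $j$-fold nested commutators of $E$ with operators $e^{u\hat n}V_ve^{-u\hat n}$, where $0\le u\le s$.

Each such operator has norm at most $4e^s$ and acts on at most five sites. Each site lies in at most five of their supports. So at most $\prod_{i<j}5(|U|+5i)$ of the commutators are nonzero, and
$$\|E(s)\|\le e^{-s|U|}\sum_{j\ge0}\frac{(200\lambda se^s)^j}{j!}\prod_{i<j}\Big(\frac{|U|}5+i\Big)=e^{-s|U|}2^{|U|/5}.$$
By Hölder's inequality,
$$\|Ee^{-bK}\|_2=\|e^{-sK}E(s)e^{-(b-s)K}\|_2\le\|E(s)\|\,\|e^{-bK}\|_2.$$
Squaring and summing over $\alpha$ bounds the probability by $(8e^{-2s})^{|U|}$. ∎

Fix $\delta$ by $(5\delta)^{1/13}=1/40$, and fix the corresponding $\lambda$ and $\beta_1$. These are absolute constants.

A site of $\Box$ is *free* in a configuration if it and all its neighbours are empty. A *growth order* of a rooted tree $Y$ is an ordering of its vertices in which each vertex follows its parent. By the hook-length formula for trees (see [11]), the number of growth orders is
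$$\#Y=|Y|!\Big/\prod_{v\in Y}m_v,$$
where $m_v$ counts the descendants of $v$, including $v$ itself.

**Lemma 6.** *There is an absolute constant $c_*$ such that, for $\beta\ge\beta_1$, the following holds with probability at least $\frac12$. There is a lattice tree $Y$ rooted at $o$, with all other vertices free, such that $|Y|=t$ and $\#Y\ge t!\,e^{-c_*m}$.*

*Proof.* Every $U\subseteq\Box$ contains at least $|U|/13$ sites with disjoint closed neighbourhoods. Lemma 5 therefore gives
$$\Pr(\text{no site of }U\text{ is free})\le(5\delta)^{|U|/13}=40^{-|U|}.$$

*Crossings.* Let $Q$ be a dyadic subsquare of $\Box$ of side $2^j$, with $0\le j\le L$. Let $\hat Q$ be its dyadic parent, with $\hat\Box=\Box$. The horizontal strip of $Q$ consists of its lowest $j+1$ rows, prolonged across $\hat Q$. The vertical strip consists of its leftmost $j+1$ columns, prolonged across $\hat Q$.

Call $Q$ *open* if both strips are crossed lengthwise by paths of free sites. In that case fix two such self-avoiding paths.

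If a strip has no such crossing, then by planar duality its long sides are joined by a self-avoiding path of non-free sites, with diagonal steps allowed. That path has at least $j+1$ sites. Hence
$$\Pr(Q\text{ is not open})\le2\cdot2^{j+1}\cdot8^j\cdot40^{-(j+1)}.$$
These bounds sum over $j\ge0$ to $1/6$.

Call a site *linked* if all dyadic squares containing it are open. By Markov's inequality, with probability at least $1-\frac16-\frac13=\frac12$, the corner is linked and at least $m/2$ sites are linked. Assume this event.

*Nested connected sets.* Call a square *active* if it contains a linked site. The horizontal path of an active $Q$ meets the vertical path of $\hat Q$, since they contain transversal crossings of $\hat Q$. The same holds with the directions exchanged. Each linked site lies on the paths of its own singleton square.

Let $\mathcal C_j$ consist of $o$, the paths of all squares containing the corner, and the paths of all active squares of side at least $2^j$. Then $\mathcal C_L\subseteq\dots\subseteq\mathcal C_0$ are connected, and
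$$|\mathcal C_0|\ge t,\qquad |\mathcal C_L|=O(L2^L),\qquad|\mathcal C_j\setminus\mathcal C_{j+1}|\le4m(j+1)2^{-j}.$$
Moreover, every vertex of $\mathcal C_j$ is joined to $\mathcal C_{j+1}$ inside $\mathcal C_j$ by a path of length at most $4^{j+1}$.

*The tree.* Take any spanning tree of $\mathcal C_L$, rooted at $o$. For $j=L-1,\dots,0$, extend it to $\mathcal C_j$ by breadth-first search started from all of $\mathcal C_{j+1}$.

All descendants of a vertex $v\in\mathcal C_j\setminus\mathcal C_{j+1}$ lie within distance $\sum_{i\le j}4^{i+1}$ of $v$. Thus $\log m_v=O(j+1)$, and
$$\sum_v\log m_v=O(L^22^L)+O\Big(m\sum_{j\ge0}(j+1)^22^{-j}\Big)=O(m).$$
Delete leaves until $t$ vertices remain. This does not increase any $m_v$, so the hook-length formula gives the claim. ∎

Call a configuration $z$ *good* if it has such a tree, and choose one such tree $Y_z$. Let $\Pi$ project onto the good configurations.

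**Lemma 7.** *There is an operator $a$ with $\|a\|\le\lambda^{-t}e^{c_*m}/t!$ such that*
$$aK^jJ=0\quad(0\le j<t-1),\qquad aK^{t-1}J=\Pi.$$

*Proof.* In a configuration with occupied root, define the *cluster* to consist of the root and all sites from which the arrows lead to the root. The operator $K$ never changes the state of the root. Each off-diagonal move of $K$ changes one site at which no arrow points. So a move changes the cluster by at most that site.

Let $z$ be good. The tree $Y_z$ contains the corner, which is free, so the root is empty. Form $z^+$ by occupying the root and giving every other vertex of $Y_z$ the arrow to its parent. No arrow of $z$ points into $Y_z$, so the cluster of $z^+$ is exactly $Y_z$. In particular, $z\mapsto z^+$ is injective.

Suppose $\langle z^+|K^jJ|w\rangle\ne0$ for a configuration $w$. Then $J|w\rangle$ has an occupied root at which no arrow points, so its cluster is $\{o\}$. Hence $j\ge t-1$.

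If $j=t-1$, every step must add a vertex to the cluster. This forces $w=z$, and the possible sequences of steps are exactly the growth orders of $Y_z$. Thus
$$\langle z^+|K^{t-1}J=\lambda^{t-1}\,\#Y_z\,\langle z|.$$
Take $a=\sum_{z\text{ good}}(\lambda^{t-1}\#Y_z)^{-1}|z\rangle\langle z^+|$. ∎

## 4. A detector

Put
$$k=\lfloor m^{1/3}\rfloor,\qquad s_i=i2^L\quad(1\le i\le k),\qquad \ell=s_k\le m^{5/6}.$$
A *detector* consists of a wire of qubits $1,\dots,\ell+1$ and $k$ boxes, with operators $K_i,J_i,a_i,\Pi_i$.

On the wire let $P_j=Z_jX_{j+1}$, where $X$ and $Z$ are Pauli matrices. Let $h=e^{-c_1m}$ and $g=h^2$, with $c_1>0$ to be chosen. For $\phi\in\{-1,0,1\}$ define
$$D_\phi=\phi hP_1+\sum_{j=2}^{\ell}P_j,\qquad G^0_\phi=D_\phi+\sum_{i=1}^kK_i,\qquad G_\phi=G^0_\phi+g\sum_{i=1}^kX_{s_i}J_i .$$
Let $\tau_\phi$ be the Gibbs state of $G_\phi$.

**Proposition 8.** *There are absolute constants $c_1,\beta_0$ such that, for each $\beta\ge\beta_0$ and all large $L$, some operator $W$ satisfies*
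$$\|W\|\le h^{-4},\qquad \|(W-\phi)\tau_\phi^{1/2}\|_2\le2^{1-k/2}\quad\text{for }\phi=-1,0,1.$$

The three states are exponentially close in trace norm, yet the non-Hermitian operator $W$ reads $\phi$ almost exactly. Non-nullness, in the form $\tau_1\le\mathrm{const}\cdot\tau_0$, would make this impossible.

*Proof.* Assume $b\ge1$ and $\beta\ge\beta_1$. Put $\Omega_\phi=e^{-bG_\phi}$ and $\Omega^0_\phi=e^{-bG^0_\phi}$.

Below, $c$ denotes absolute constants, **independent of $\beta$ and $c_1$**, while $L$ is large depending on $\beta$. We write $\mathcal O(x)$ for an operator whose Hilbert–Schmidt norm is at most $e^{cm}x\|\Omega^0_\phi\|_2$.

By (F3),
$$\Omega_\phi=\Omega^0_\phi+g\sum_i\Omega'_{\phi,i}+\mathcal O(g^2),\qquad \Omega'_{\phi,i}=-\int_0^be^{-uG^0_\phi}X_{s_i}J_i\,e^{-(b-u)G^0_\phi}\,du=\mathcal O(1).\tag{3}$$

Fix $i$ and write $K,J,a,\Pi,s$ for the objects with index $i$. Put $M=t+s$. Since $M\le m$ and $s\log m=o(m)$, Lemma 7 gives
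$$\|a\|\,M!\le\|a\|(3m)^M\le e^{cm}.\tag{4}$$

*Step 1: negligible terms.* Let $f(x)=x^Me^{-bx}$ and $\gamma=b^{-t}$. We claim that
$$|f(x)|,\ |f'(x)|\le2M!\,\gamma\qquad\text{for }x\ge-2\ell.\tag{5}$$
For $x\ge0$ this follows from $x^je^{-bx}\le j!/b^j$. For $-2\ell\le x\le0$, both quantities are at most $(M+b)(2\ell)^Me^{2b\ell}$. This is less than $M!/b^M$ for large $L$, because $\ell/M\to0$.

A box has dimension $2\cdot5^m$, and $\|e^{-bK}\|_2\ge1$. So (4) and (5) give
$$\|aK^Me^{-bK}\|_2\le e^{cm}\gamma\,\|e^{-bK}\|_2.$$
Both $\Omega^0_\phi$ and $\Omega'_{\phi,i'}$, for $i'\ne i$, contain $e^{-bK}$ as a tensor factor. Therefore
$$aK^M\Omega^0_\phi=\mathcal O(\gamma),\qquad aK^M\Omega'_{\phi,i'}=\mathcal O(\gamma)\quad(i'\ne i).\tag{6}$$

*Step 2: the remaining first-order term.* The other boxes give the same tensor factor in $\Omega'_{\phi,i}$ and in $\Omega^0_\phi$, so we omit them in this step. Use a product eigenbasis of $K$ and $D_\phi$.

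Consider a matrix entry with row eigenvalues $(E,\nu)$ and column eigenvalues $(E',\nu')$. Put $y=E'-(\nu-\nu')\ge-2\ell$. The entry of $K^M\Omega'_{\phi,i}$ equals the entry of $X_sJ$ multiplied by
$$e^{-b\nu}E^M\,\frac{e^{-bE}-e^{-by}}{E-y}=e^{-b\nu}\,\frac{f(E)-f(y)}{E-y}-e^{-b(E'+\nu')}\sum_{j=0}^{M-1}E^jy^{M-1-j}.$$
The quotients are read as derivatives when $E=y$.

By (5), the first term on the right has modulus at most $2e^{b\ell}M!\,\gamma$. Also $e^{b\ell}\|X_sJ\|_2\le e^{cm}$. Finally, $\|e^{-b(K+D_\phi)}\|_2\ge1$, since $K$ has eigenvalue 0 and $D_\phi$ is traceless. So, by (4), the first term contributes $\mathcal O(\gamma)$ after multiplication by $a$.

Expanding the powers of $y$ in the second term gives
$$aK^M\Omega'_{\phi,i}=-aR_\phi\,\Omega^0_\phi+\mathcal O(\gamma),\tag{7}$$
where, with $\mathrm{ad}_D=[D,\cdot\,]$,
$$R_\phi=\sum_{j+n\le M-1}(-1)^n\binom{M-1-j}{n}K^jJK^{M-1-j-n}\otimes\mathrm{ad}_{D_\phi}^n(X_s).$$
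Note that $\|R_\phi\|\le M(2m+2\ell)^{M-1}\le(3m)^M$.

*Step 3: dependence on $\phi$.* Among the $P_j$, only $P_s$ anticommutes with $X_s$. Two operators $P_j,P_{j'}$ anticommute if $|j-j'|=1$ and commute otherwise.

So in a nonzero nested commutator with $X_s$, the first index used is $s$. After that, the smallest index used drops by at most one per step. Reaching $P_1$ takes at least $s$ steps, and the only way to do it in $s$ steps is $P_s,\dots,P_1$.

Thus $\mathrm{ad}^n_{D_\phi}(X_s)$ does not depend on $\phi$ for $n<s$, and
$$\mathrm{ad}^s_{D_\phi}(X_s)-\mathrm{ad}^s_{D_0}(X_s)=\phi h2^sU,\qquad U=P_1\cdots P_sX_s .$$
The operator $U$ is unitary.

A nonzero term of $a(R_\phi-R_0)$ must therefore have $n\ge s$. By Lemma 7 it must also have $j\ge t-1$. Since $j+n\le M-1=t-1+s$, only one term survives:
$$a(R_\phi-R_0)=(-2)^s\phi h\;\Pi\otimes U.\tag{8}$$

*Step 4: the operator $W$.* Define
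$$W_i=-\frac{U^{-1}a\,(K^M+gR_0)}{(-2)^s\,gh}.$$
This operator does not depend on $\phi$, and $\|W_i\|\le e^{cm}h^{-3}$ by (4). Combining (3), (6), (7) and (8),
$$W_i\Omega_\phi=\phi\,\Pi_i\Omega^0_\phi+\mathcal O\Big(\frac{\gamma+g^2}{gh}\Big).$$
If $b\ge e^{8c_1}$, then $\gamma\le h^4$ and the error is $\mathcal O(h)$.

Put $W=\sum_i\big[\prod_{i'<i}(1-\Pi_{i'})\big]W_i$. Telescoping the main terms, and using $\Omega_\phi=\Omega^0_\phi+\mathcal O(g)$, we obtain
$$(W-\phi)\Omega_\phi=-\phi\prod_{i=1}^k(1-\Pi_i)\,\Omega^0_\phi+\mathcal O(h),\qquad\|W\|\le e^{cm}h^{-3}.$$
The boxes are independent in $\Omega^0_\phi$. By Lemma 6, the product term has Hilbert–Schmidt norm at most $2^{-k/2}\|\Omega^0_\phi\|_2$.

Now take $c_1=c+1$, where $c$ is the largest constant used above, and take $\beta_0=\max(\beta_1,2e^{8c_1})$. Then $\|W\|\le h^{-4}$, the last error term has norm at most $e^{-m}\|\Omega^0_\phi\|_2$, and $\|\Omega_\phi\|_2\ge(1-e^{-m})\|\Omega^0_\phi\|_2$. Since $\tau_\phi^{1/2}=\Omega_\phi/\|\Omega_\phi\|_2$, the proposition follows. ∎

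## 5. Proof of Theorem 2

### The Hamiltonian

Let $N=r+1=\lfloor2^{k/10}\rfloor$. Take a line of qubits $0,\dots,r$, with projectors $n_j=|1\rangle\langle1|_j$, and put $n_{r+1}=0$. Take detectors $0,\dots,r$, indicated by superscripts. Define
$$H_r=\sum_{j=0}^r\Big[G_0^{(j)}+h\,(n_j-n_{j+1})P_1^{(j)}\Big].$$

Place qubit $j$ of the line at $(0,0,j)$. Place wire qubit $u$ of detector $j$ at $(u,0,j)$. Place its $i$-th box in the same plane, with root $(s_i,1,j)$ and corner $(s_i,2,j)$. All these sites are distinct, and all terms have diameter at most 2. Since $m=O(\log^3r)$, there are $O(Nkm)=O(r\log^4r)$ sites.

Let $A$ be qubit 0 of the line, let $C$ be detector $r$, and let $B$ be everything else. Fix $\beta\ge\beta_0$ and $\epsilon\in(0,\frac12]$, and take $L$ large. We use repeatedly that $N=e^{o(m)}$, so $h$ is smaller than every fixed power of $1/N$.

For $x=(x_0,\dots,x_r)\in\{0,1\}^N$ put $\phi_j=x_j-x_{j+1}$, with $x_{r+1}=0$. Then
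$$\rho=\sum_xp(x)\,|x\rangle\langle x|\otimes\bigotimes_{j=0}^r\tau_{\phi_j},\qquad p(x)\ge e^{-2\beta hN}2^{-N}\ge2^{-N-1}.\tag{9}$$
The state of $C$ can be prepared by reading $x_r$, which lies in $B$. Hence $I(A:C|B)_\rho=0$.

In $\sigma$, the bits $x_1,\dots,x_r$ are replaced by noisy copies $y=(y_1,\dots,y_r)$, while the detectors remain in the states $\tau_{\phi_j}$. Let $p(x,y)$ be the joint law, and put $I=I(A:C|B)_\sigma$.

### A recovery map would let $B$ read $x_0$

Let $\Gamma=\sum_{j=0}^rW^{(j)}$, an operator on $BC$. Since $\sum_j\phi_j=x_0$, Proposition 8 gives
$$\operatorname{tr}\big[\sigma(\Gamma-n_0)^\dagger(\Gamma-n_0)\big]\le(N2^{1-k/2})^2\le4N^{-8}.$$

Take $\mathcal R$ from (F1). Then $\tilde\Gamma=\mathcal R^*(\Gamma)$ acts on $B$, and $\|\tilde\Gamma\|\le Nh^{-4}$. The unital completely positive map $\mathrm{id}_A\otimes\mathcal R^*$ sends $\Gamma-n_0$ to $\tilde\Gamma-n_0$. The Kadison–Schwarz inequality and the bound $\|\Gamma-n_0\|\le2Nh^{-4}$ give
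$$\mathcal E:=\operatorname{tr}\big[\sigma_{AB}(\tilde\Gamma-n_0)^\dagger(\tilde\Gamma-n_0)\big]\le4N^{-8}+8N^2h^{-8}\sqrt I.\tag{10}$$

### No operator of this norm on $B$ reads $x_0$ accurately

By Cauchy–Schwarz,
$$\mathcal E\ge\sum_{x,y}p(x,y)\,|f_y(x)-x_0|^2,\qquad f_y(x)=\operatorname{tr}\Big[\tilde\Gamma\Big(|y\rangle\langle y|\otimes\bigotimes_{j<r}\tau_{\phi_j}\Big)\Big].\tag{11}$$

The state $\bigotimes_{j<r}\tau_{\phi_j}$ is the value at $\zeta=1$ of
$$\frac{e^{-\beta(G+\zeta V)}}{\operatorname{tr}e^{-\beta(G+\zeta V)}},\qquad G=\sum_{j<r}G_0^{(j)},\quad V=h\sum_{j<r}\phi_jP_1^{(j)}.$$
By (F3), this function is analytic for $|\zeta|\le(2\beta hN)^{-1}$, with trace norm at most $e^{1/2}/(2-e^{1/2})<5$. Its $n$-th Taylor coefficient is a homogeneous polynomial of degree $n$ in $\phi_0,\dots,\phi_{r-1}$.

Cauchy's estimates therefore give a polynomial $Q_y$ of degree at most 4 in $\phi_0,\dots,\phi_{r-1}$ such that, for every $x$,
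$$|f_y(x)-Q_y|\le Nh^{-4}\cdot10(2\beta hN)^5\le N^{-4}.\tag{12}$$

The differences $\phi_0,\dots,\phi_{r-1}$ vanish both at $x=(0,\dots,0)$ and at $x=(1,\dots,1)$. So $u_y(x)=Q_y-x_0$ takes values differing by 1 at these two points. It is a polynomial of degree at most 4 in $x$, and $\max_x|u_y(x)|\ge\frac12$.

Let $\mathbb E$ denote expectation when $x$ is uniform and $y$ is its noisy copy. Given $y$, the bits $x_0,\dots,x_r$ are independent, and each takes both values with probability at least $\epsilon$.

Expand $u_y$ in the orthonormal basis formed by products of the centred, normalised bits. At most $N^4$ products occur, and each has squared modulus at most $\epsilon^{-4}$. By Cauchy–Schwarz,
$$\tfrac14\le\max_x|u_y(x)|^2\le N^4\epsilon^{-4}\,\mathbb E\big[|u_y|^2\,\big|\,y\big].$$
Together with (9), (11) and (12), this gives
$$\mathcal E\ge\frac12\Big(\frac{\epsilon^2}{2N^2}-N^{-4}\Big)^2\ge\frac{\epsilon^4}{9N^4}$$
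for large $L$.

Comparing with (10), we get $\sqrt I\ge\epsilon^4h^8/(100N^6)$. Hence, for large $L$,
$$I\ge h^{17}=e^{-17c_1m}\ge\exp(-c\log^3r).\qquad∎$$
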